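\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}\ }

\newcommand{\bC}{\mathbb C}\newcommand{\bK}{\mathbb K}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
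\newcommand{\fg}{\mathfrak g}\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{[\mathrm{pt}]}\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{HH}

\title[Quasimorphisms between shifting numbers]{Quasimorphisms between shifting numbers in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Filip asked whether the autoequivalence group of a triangulated category carries a quasimorphism that lies between the lower and upper shifting numbers.
We construct one for every projective holomorphic symplectic manifold, in particular for projective hyperk\"ahler manifolds of any deformation type.
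We deduce the same for every smooth complex projective variety that is not swept out by non-symplectic Calabi--Yau manifolds.
The defect is at most the dimension of the variety, and this bound is optimal.
The key step is that the kernel of a derived equivalence of symplectic varieties becomes a shifted sheaf after a generic noncommutative deformation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety and $\cD(X)$ its bounded derived category of coherent sheaves.
The iterates of an autoequivalence can move different parts of $\cD(X)$ through the cohomological degrees at different speeds.
Our aim is to select one speed for each autoequivalence, in a way that is additive up to a bounded error.

\subsection*{Shifting numbers and quasimorphisms}

\paragraph{The question of Fan and Filip}
Fix a split generator $G$ of $\cD(X)$, and let $\epsilon^+(G,E)$ and $\epsilon^-(G,E)$ be the largest and the smallest $k$ with $\Hom(G,E[-k])\neq0$.
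The \emph{upper and lower shifting numbers} of $F\in\Aut\cD(X)$, studied by Elagin--Lunts \cite{EL} and Fan--Filip \cite{FF}, are
\[
\tau^\pm(F)\coloneqq\lim_{n\to\infty}\frac{\epsilon^\pm(G,F^nG)}{n}.
\]
A real function $\phi$ on a group is a \emph{quasimorphism} if its \emph{defect} $\sup|\phi(gh)-\phi(g)-\phi(h)|$ is finite.
It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $n\in\bZ$.

Fan and Filip \cite[\S1]{FF} asked when the average $\tau=\frac12(\tau^++\tau^-)$ is a quasimorphism, and whether in general some quasimorphism $\phi$ satisfies $\tau^-\leq\phi\leq\tau^+$.
They showed that $\tau$ works for curves, for abelian surfaces, and for varieties with ample or anti-ample canonical bundle.
Fan \cite{Fan1,Fan2} extended this to abelian varieties.
For all these varieties $\tau^+=\tau^-$.
Spherical twists and $\bP$-twists violate this equality, and then $\tau$ need not be a quasimorphism, see \S\ref{sss:average}.
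We therefore address the second form of the question.

\paragraph{The main result}
Call a variety \emph{symplectic} if it carries an everywhere nondegenerate holomorphic $2$-form.
Call $Z$ \emph{Calabi--Yau} if $\omega_Z\cong\cO_Z$ and $H^1(Z,\cO_Z)=0$.
A non-symplectic Calabi--Yau manifold has dimension at least three.
We say that $X$ is \emph{swept out} by such manifolds $Z$ if a very general point of $X$ lies in the image of an unramified morphism $Z\to X$ with trivial normal bundle.

For an equivalence $F$ with source $\cD(X)$, let $n(F)$ be the dimension of $\Supp F(\cO_x)$ for general $x\in X$.
Let $n(X)\leq\dim X$ be the maximum of $n(F)$ over $\Aut\cD(X)$.

\begin{theoremintro}[Quasimorphisms between the shifting numbers]\label{thm:main}
Suppose that $X$ is symplectic, or that $X$ is not swept out by non-symplectic Calabi--Yau manifolds.
Then there is a homogeneous $\phi\colon\Aut\cD(X)\to\bR$ such that for all $F,F'$
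\[
\tau^-(F)\leq\phi(F)\leq\tau^+(F)
\qquad\text{and}\qquad
|\phi(F'F)-\phi(F')-\phi(F)|\leq n(X)\leq\dim X.
\]
The bound is optimal in every dimension: if $X$ is a power of an elliptic curve, every function between $\tau^-$ and $\tau^+$ has defect at least $\dim X$.
\end{theoremintro}

\noindent The proof is completed in \S\ref{sss:proofmain}, and optimality is checked in \S\ref{sss:optimal}.
It uses neither stability conditions nor any description of the group $\Aut\cD(X)$.

\paragraph{An index for symplectic varieties}
In the symplectic case $\phi$ is the homogenization of an integer invariant.
Write $F^H$ for the action of $F$ on cohomology.

\begin{theoremintro}[The index of a derived equivalence]\label{thm:index}
To every equivalence $F\colon\cD(X_1)\to\cD(X_2)$ of symplectic varieties one can attach an integer $c(F)$, invariant under automorphisms of the field $\bC$, with the following properties.
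\begin{enumerate}
\item For general $x\in X_1$, the complex $F(\cO_x)$ has nonzero cohomology in degree $-c(F)$.
\item For every further such equivalence $F'\colon\cD(X_2)\to\cD(X_3)$,
\[
0\leq c(F')+c(F)-c(F'F)\leq n(F).
\]
\item If $F^H\pt=\pm\pt$, then the sign is $(-1)^{c(F)}$ and $c(F'F)=c(F')+c(F)$.
\end{enumerate}
\end{theoremintro}

\noindent This is proved in Section~\ref{sec:symplectic}.
By (iii), the double shift generates a direct factor of the group of cohomologically trivial autoequivalences of a symplectic variety.

To define $c(F)$ we deform $\cD(X_1)$ along a generic formal arc in $\HH^2(X_1)$.
On the generic fiber the kernel of $F$ turns out to lie in a single degree, namely $-c(F)$.
The idea of simplifying a kernel by a generic deformation is due, for K3 surfaces and commutative deformations, to Huybrechts, Macr\`i and Stellari \cite{HMS}; see also Verbitsky \cite{Ver}.
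Our use of the action of $\HH^2$ on cohomology follows Taelman \cite{Tae}.
Our $t$-structures come from a version of Langton's elementary modifications \cite{Lan}.

\paragraph{Reduction to torsion canonical bundle}
General varieties are handled by restricting to the fibers of an invariant fibration.

\begin{theoremintro}[The fibration defined by the autoequivalences]\label{thm:fibration}
For every $X$ there are a dense open subset $X^\circ\subseteq X$ and a smooth proper morphism $\pi\colon X^\circ\to B$ whose fibers are connected, have dimension $n(X)$, and have torsion canonical bundle, with the following property.
Every $F\in\Aut\cD(X)$ induces an autoequivalence of the derived category of the generic fiber of $\pi$, semilinear for an automorphism of $\bC(B)$.
\end{theoremintro}

\noindent See \S\ref{ss:fibration} for the proof.
The number $\dim X+n(X)$ is the Fourier--Mukai support dimension of Uehara \cite{Ueh}, who determined it for surfaces.
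The compatibility of derived equivalences with the canonical fibration is studied by Lieblich and Olsson \cite{LO}.

\subsection*{Examples}

The hypothesis of Theorem~\ref{thm:main} is often easy to verify, see \S\ref{sss:classes}.

\begin{corollaryintro}\label{cor:examples}
The conclusion of Theorem~\ref{thm:main} holds when $X$
\begin{itemize}
\item is a projective hyperk\"ahler manifold, or a product of such, or
\item has dimension at most three and is not a Calabi--Yau threefold, or
\item has an Albanese map whose general fiber has dimension at most two, or
\item satisfies $\kappa(X,K_X)\geq\dim X-2$ or $\kappa(X,-K_X)\geq\dim X-2$.
\end{itemize}
\end{corollaryintro}

\subsection*{Further remarks}

\paragraph{A Milnor--Wood inequality}
Let $X$ be as in Theorem~\ref{thm:main}.
If the shift $[k]$ is a product of $g\geq1$ commutators in $\Aut\cD(X)$, then
\begin{equation}\label{eq:MW}
|k|\leq(2g-2)\,n(X),
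\end{equation}
see \S\ref{sss:MW}.
Also, $\tau^-(F'F)\leq\tau^+(F')+\tau^+(F)+n(X)$ for all $F,F'$.

\paragraph{What remains open}
We do not settle the question for all varieties, nor for arbitrary saturated categories.
The first case left open is that of Calabi--Yau threefolds.
For these the sheaf $\cO_{X\times X}$ survives every deformation, so Proposition~\ref{prop:flat} fails.
Section~\ref{sec:general} reduces the question for all varieties to the semilinear autoequivalences of products $A\times Z$, with $A$ abelian and $Z$ a non-symplectic Calabi--Yau manifold.

\paragraph{Analogies}
For abelian surfaces, Fan and Filip \cite[\S5]{FF} compare $\tau$ with the quasimorphism on a central extension of a Lie group of Hermitian type.
The following dictionary with the symplectic group, for which see \cite{BG}, may help the reader.

\medskip
\begin{center}
\begin{tabular}{ll}
\toprule
\textbf{Universal cover of $\mathrm{Sp}_{2d}(\bR)$} & \textbf{$\Aut\cD(X)$, with $\dim X=d$}\\
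\midrule
graded Lagrangian subspace & equivalence with some $\cD(X_i)$\\
Maslov index of a pair & index $c(F)$\\
bounded index of a triple & $c(F')+c(F)-c(F'F)\in[0,d]$\\
rotation number & quasimorphism $\phi$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Conventions}
A variety is smooth, connected and projective over $\bC$.
Functors are derived, and equivalences are exact and $\bC$-linear unless called semilinear.
By Orlov's theorem \cite{Orl}, which holds over any field, an equivalence $F$ is the Fourier--Mukai transform $\Phi_K$ of a unique kernel $K=K_F$.
The first factor of the product is the source, and $\circ$ denotes convolution of kernels.
For a complex $E\neq0$, we write $\inf E$ and $\sup E$ for the extreme degrees $j$ with $\cH^j(E)\neq0$, and $v(E)$ for the Mukai vector.

\section{Shifting numbers and adapted quasimorphisms}\label{sec:adapted}

\paragraph{Outline of section}
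We read off the shifting numbers from the cohomology sheaves of kernels, which extends them to semilinear autoequivalences.
We then record two ways of moving quasimorphisms between groups.

\subsection{Shifting numbers via kernels}

\subsubsection{Setup}
For $\rho\in\Aut(\bC)$, let $X^\rho$ be the conjugate variety and $\rho_*\colon\cD(X)\to\cD(X^\rho)$ the tautological $t$-exact functor.
The \emph{semilinear autoequivalences} are the functors $F=\Phi\rho_*$, where $\Phi\colon\cD(X^\rho)\to\cD(X)$ is an equivalence.
They form a group $\SAut(X)\supseteq\Aut\cD(X)$.
We put $K_F\coloneqq K_\Phi$.

\begin{lemma}\label{lem:tau}
For $F\in\SAut(X)$ and any split generator $G$, the limits defining $\tau^\pm(F)$ exist, and
\[
\tau^+(F)=-\lim_{n\to\infty}\frac{\inf(F^nG)}{n}=-\lim_{n\to\infty}\frac{\inf K_{F^n}}{n}.
\]
The same formulas hold for $\tau^-$ with $\sup$ in place of $\inf$.
Both $\tau^+$ and $\tau^-$ are invariant under conjugation.
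\end{lemma}

\begin{proof}
Each of two split generators is built from the other by finitely many shifts, cones and summands.
So changing $G$ changes $\epsilon^\pm(G,FG)$, $\inf FG$ and $\sup FG$ by amounts bounded independently of $F$.
Take a finite map $f\colon X\to\bP^d$, where $d=\dim X$, and let $G=f^*T$ with $T=\bigoplus_{i=0}^d\cO(i)$.
Beilinson's equivalence $\RHom(T,-)$ and its inverse have bounded amplitude, and $f_*$ is exact and faithful.
Hence the extreme degrees of $E$ and of $\RHom(G,E)$ differ by a constant depending only on $d$.
The same holds for the generator $(\rho_*G)^\vee\boxtimes G$ on $X^\rho\times X$, and
\[
\RHom((\rho_*G)^\vee\boxtimes G,K_F)=\RHom(G,FG).
\]
This compares the three sequences.
Convergence and conjugacy invariance follow from Fekete's lemma and the inequalities
\[
\inf K_{F'F}\geq\inf K_{F'}+\inf K_F-d,\qquad \sup K_{F'F}\leq\sup K_{F'}+\sup K_F+d.\qedhere
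\]
\end{proof}

\noindent For linear $F$ the formula involving $F^nG$ is due to Fan \cite{Fan1}.

\subsection{Descent and transfer}

Call a quasimorphism $\phi$ on a subgroup of $\SAut(X)$ \emph{adapted} if it is homogeneous and $\tau^-\leq\phi\leq\tau^+$.

\begin{lemma}[Descent]\label{lem:descent}
Let $X,Y$ be varieties and $q\colon Y\to X$ a flat quasi-affine morphism of schemes, not necessarily over $\bC$.
Let $\Gamma\subseteq\SAut(X)$ be a subgroup such that every $F\in\Gamma$ has a lift $\widetilde F\in\SAut(Y)$, meaning that $\widetilde Fq^*\cong q^*F$.
If $\SAut(Y)$ has an adapted quasimorphism of defect at most $D$, then so does $\Gamma$.
\end{lemma}

\begin{proof}
The pairs $(F,\widetilde F)$ form a group that surjects onto $\Gamma$.
Since $q_*$ is conservative on quasi-coherent complexes, $q^*G$ is a split generator.
Since $q^*$ is $t$-exact and $\widetilde F^nq^*G\cong q^*F^nG$, Lemma~\ref{lem:tau} gives
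\[
\tau^-(F)\leq\tau^-(\widetilde F)\leq\phi(\widetilde F)\leq\tau^+(\widetilde F)\leq\tau^+(F).
\]
In particular $\phi(\widetilde F)=0$ when $F=\id$.
A homogeneous quasimorphism that vanishes on a normal subgroup $H$ descends to the quotient, because $(gh)^n\in g^nH$ for $h\in H$.
\end{proof}

\begin{lemma}[Transfer]\label{lem:transfer}
If a finite index subgroup $H$ of $\Gamma\subseteq\SAut(X)$ has an adapted quasimorphism $\phi$ of defect at most $D$, then so does $\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $H$ is normal, of index $m$.
Homogeneous quasimorphisms are class functions, so after averaging we may assume that $\phi$ is invariant under conjugation by $\Gamma$.
Extend it by $\phi(F)\coloneqq\phi(F^m)/m$.
The extension is a homogeneous class function between $\tau^-$ and $\tau^+$.

A relation $F_1F_2F_3=\id$ gives a homomorphism from the fundamental group of a pair of pants to $\Gamma$.
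Consider the covering of degree $m$ associated with $\Gamma/H$.
Its monodromy lies in $H$, and the values of $\phi$ on its boundary curves add up to $m\sum_i\phi(F_i)$.
Cut the covering into $m$ pairs of pants.
For each of them, the sum of $\phi$ over the boundary is at most $D$ in absolute value.
The contributions of the cutting curves cancel, so $|\sum_i\phi(F_i)|\leq D$.
\end{proof}

\section{Kernels on a generic deformation}\label{sec:generic}

\paragraph{Outline of section}
Throughout, $X$ has dimension $d$ and trivial canonical bundle.
We construct a generic deformation of $\cD(X)$ and a category $\cT$ of kernels on its generic fiber.
Each pair of Fourier--Mukai partners of $X$ then defines a bounded $t$-structure on $\cT$.

\subsection{The generic deformation}

\subsubsection{Setup}
A \emph{model} of $X$ is a minimal $A_\infty$-category $\cA$ with pairwise non-isomorphic objects, together with a quasi-equivalence to the dg category of perfect complexes on $X$.
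Two models are related by a compatible quasi-equivalence, which by minimality is an $A_\infty$-isomorphism.
Let $\cB$ be the counital tensor cocategory on $\cA[1]$, with its bar differential.
Let $\fg$ be the dg Lie algebra of coderivations of $\cB$.
This is the shifted Hochschild complex, so $H^1(\fg)=\HH^2(X)$.

We use the noncommutative Bogomolov--Tian--Todorov theorem: the shifted Hochschild complex of a smooth and proper Calabi--Yau dg category in characteristic zero is quasi-isomorphic to an abelian dg Lie algebra.
See \cite[Theorem~1.3]{Iwa} or \cite[Theorem~8.2]{CH}, and \cite{Kel} for Morita invariance.
It applies because $\omega_X\cong\cO_X$.
Thus there is an $L_\infty$-quasi-isomorphism $u\colon H^\bullet(\fg)\to\fg$ whose source has zero differential and zero brackets.

\subsubsection{Construction}
Choose a basis $(e_i)$ of $\HH^2(X)$ and indeterminates $a_{ij}$, $j\geq1$.
Let $\bK$ be an algebraic closure of $\bC(a_{ij})$, and put
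\[
a\coloneqq\sum_{i,j}a_{ij}e_it^j,\qquad \mu\coloneqq u_*(a)\in t\,(\fg\otimes\bK)[[t]].
\]
The element $\mu$ satisfies the Maurer--Cartan equation.
Adding it to the bar differential gives a square-zero coderivation of $\cB_\bK[[t]]$, that is, a curved $A_\infty$-deformation of $\cA_\bK=\cA\otimes\bK$.
We call it a \emph{generic deformation}.
Its first order term has a class $\alpha\in\HH^2(X)\otimes\bK$ whose coordinates are algebraically independent over $\bC$.

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $\mu,\mu'$ be two generic deformations of $\cA$.
Then $\mu$ is gauge equivalent to $s(\mu')$ for some $s\in\Aut(\bK/\bC)$.
\end{lemma}

\begin{proof}
A change of basis is a linear substitution in the $a_{ij}$, so assume that $\mu=u_*(a)$ and $\mu'=u'_*(a)$.
The composition of $u$ with a homotopy inverse of $u'$ induces a formal automorphism $\theta$ of $\HH^2(X)$ at the origin, with coefficients in $\bC$.
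Moreover $u_*(a)$ is gauge equivalent to $u'_*(\theta(a))$, see \cite[\S4]{Kon}.
The coefficient of $t^j$ in $\theta(a)$ is an invertible linear function of $(a_{ij})_i$, plus a polynomial in the $a_{il}$ with $l<j$.
Hence $\theta(a)=s(a)$ for an automorphism $s$ of $\bC[a_{ij}]$, which we extend to $\bK$.
Finally $u'_*(s(a))=s(\mu')$, since $u'$ is defined over $\bC$.
\end{proof}

\subsection{Bimodules}

\subsubsection{Setup}\label{sss:bimodules}
Fix a generic deformation.
A \emph{bimodule} $M$ consists of graded $\bK$-vector spaces $M(A,A')$, for objects $A,A'$ of $\cA$, and a $\bK[[t]]$-linear differential $D_M$ on the cofree bicomodule $(\cB_\bK\otimes M\otimes\cB_\bK)[[t]]$ that is compatible with the deformed bar differential.
We require the reduction $rM$ modulo $t$ to be cohomologically unital.
With $\bK[[t]]$-linear maps of bicomodules as morphisms, bimodules form a pretriangulated dg category.
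Let $\widehat\cE$ be its homotopy category.
It has products, computed componentwise, and $r$ preserves them.

Suppose that we are given varieties $X_1=X,X_2,X_3$ and equivalences $F_{1i}\colon\cD(X_1)\to\cD(X_i)$, with $F_{11}=\id$.
Put $F_{ij}=F_{1j}F_{1i}^{-1}$.
Then $\cA$ is a model of each $X_i$, and our deformation is a generic deformation of each of them.
By \cite[Theorem~8.9]{Toe}, the derived category of $\cA_\bK$-bimodules is equivalent to $\cD_{\mathrm{qc}}((X_i\times X_j)_\bK)$, and tensor products correspond to convolutions.
Write $r_{ij}M$ for the kernel corresponding to $rM$.

Let $\cE\subset\widehat\cE$ consist of the $M$ for which $r_{ij}M$ is bounded and coherent.
This condition does not depend on $i,j$.
The \emph{generic fiber} $\cT$ is the triangulated category with the objects of $\cE$ and the morphisms $\Hom_\cE(M,N)[t^{-1}]$.

\subsubsection{Basic properties}
We need the following four facts.

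\smallskip\noindent
(B1) \emph{Nakayama's lemma.}
As a graded module, the complex of morphisms from $M$ to $N$ is $\hom(rM,rN)[[t]]$.
So if $\Hom(rM,rN[k])=0$, then $\Hom(M,N[k])=0$ by successive approximation, and $\Hom(M,N[k+1])$ has no $t$-torsion.

\smallskip\noindent
(B2) \emph{Convolution.}
The cotensor product of bicomodules is a $\bK[[t]]$-bilinear operation $N\circ M$, exact in each variable.
It passes to $\cT$, and $r_{ik}(N\circ M)=r_{jk}N\circ r_{ij}M$.
Let $\one$ be the diagonal bimodule, so that $r_{ij}\one=K_{F_{ij}}$.
The structure maps of $M$ define closed morphisms $\one\circ M\to M$ and $M\circ\one\to M$.
They are isomorphisms modulo $t$, hence isomorphisms by (B1) applied to their cones.

\smallskip\noindent
(B3) \emph{Duality.}
The $\bK[[t]]$-linear dual, with $M^*(A,A')=M(A',A)^*$, is a contravariant exact functor on $\cE$ and on $\cT$.
Serre duality on $X_i\times X_j$ gives $r_{ij}(M^*)=(r_{ji}M)^\vee[2d]$, after exchanging the factors.
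In particular $r_{11}(\one^*)=\cO_\Delta[d]$.

\smallskip\noindent
(B4) \emph{The first order obstruction.}
If $P=r_{11}M$, then the class $\alpha\colon\cO_\Delta\to\cO_\Delta[2]$ satisfies
\[
\alpha\circ\id_P=\id_P\circ\alpha\quad\text{in }\Ext^2(P,P).
\]
Indeed, insert the first order term of $\mu$ into the left, respectively the right, inputs of the operations of $rM$.
The resulting cocycles represent the two sides, with opposite signs.
The coefficient of $t$ in $D_M^2=0$ says that their sum is a coboundary.
Compare \cite{Low,Tod}.

\begin{lemma}[Torsion bimodules]\label{lem:torsion}
For every $\cA_\bK$-bimodule $Q$ there are an object $\iota Q\in\widehat\cE$ with $t\cdot\id_{\iota Q}=0$ and an exact triangle $Q[1]\to r\iota Q\to Q$.
Every morphism $f\colon rM\to Q$ factors as $rM\to r\iota Q\to Q$, where the first arrow is the reduction of a morphism $M\to\iota Q$.
\end{lemma}

\begin{proof}
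The operations of $Q$ and the deformed bar differential define a coderivation $D$ of the cofree bicomodule on $Q$.
Its square is a map of bicomodules that vanishes modulo $t$.
So $D^2=tE$, where $E$ is a map of bicomodules commuting with $D$.
Let $\iota Q$ be $Q[1]\oplus Q$ with the differential
\[
\begin{pmatrix}-D&-E\\ t&D\end{pmatrix}.
\]
This squares to zero, and its reduction gives the triangle.
The matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ is a null-homotopy of $t$.
Lift a cocycle representing $f$ to a map of bicomodules $\tilde f$, and write $D\tilde f-\tilde fD_M=tg$.
Then $(-g,\tilde f)\colon M\to\iota Q$ is closed and has the required reduction.
\end{proof}

\subsection{The \texorpdfstring{$t$}{t}-structures on the generic fiber}

Call $N\in\cE$ \emph{$(i,j)$-flat} if $r_{ij}N$ is a sheaf in degree zero.
Let $\cC_{ij}\subset\cT$ consist of the objects isomorphic in $\cT$ to an $(i,j)$-flat one.

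\begin{proposition}\label{prop:langton}
The category $\cC_{ij}$ is the heart of a bounded $t$-structure on $\cT$, and a flat object with nonzero reduction is nonzero in $\cT$.
For $M\in\cE$, the cohomology objects $H^k_{ij}(M)$ are represented by $(i,j)$-flat objects $N^k$ such that $r_{ij}N^k$ is a subquotient of $\cH^k(r_{ij}M)$ and
\[
[r_{ij}M]=\sum_k(-1)^k[r_{ij}N^k]\quad\text{in the Grothendieck group.}
\]
\end{proposition}

\begin{proof}
Write $r=r_{ij}$.
For flat $N,N'$, property (B1) gives $\Hom(N,N'[k])=0$ for $k<0$.
It also shows that $\End(N)$ has no $t$-torsion, so $N\neq0$ in $\cT$ if $rN\neq0$.
By \cite[Lemma~3.2]{Bri}, it remains to filter each $M$ in $\cT$ by objects $N^k[-k]$ as in the statement, in order of increasing $k$.
Suppose that $rM$ lies in degrees $[b',b]$.
We use induction on $b-b'$, the case $b=b'$ being clear.

Put $M_0=M$.
Given $M_l$, let $Q_l=\cH^b(rM_l)$.
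Apply Lemma~\ref{lem:torsion} to $rM_l\to Q_l[-b]$, and let $M_{l+1}$ be the fiber of $M_l\to\iota Q_l[-b]$.
The map $M_{l+1}\to M_l$ is an isomorphism in $\cT$, and $[rM_{l+1}]=[rM_l]$.
On reductions it is an isomorphism on $\cH^k$ for $k\neq b-1,b$, and there is an exact sequence
\[
0\to\cH^{b-1}(rM_{l+1})\to\cH^{b-1}(rM_l)\to Q_l\xrightarrow{\ \partial\ }Q_{l+1}\xrightarrow{\ 0\ }Q_l.
\]
The last arrow is the map induced on $\cH^b$.
By noetherianity the surjections $\partial$ are isomorphisms for all $l\geq m$, for some $m$.
For these $l$, the map $rM_{l+1}\to rM_l$ is an isomorphism on the truncations $\tau_{<b}$ and is zero on $\cH^b$.

Let $M'\in\widehat\cE$ be the homotopy limit of $(M_l)_{l\geq m}$, and let $T=\tau_{<b}\,rM_m$.
Since $r$ preserves products, the compatible maps $T\to rM_l$ lift to a map $T\to rM'$.
Their cones form the tower $(Q_l[-b])$, whose transition maps vanish.
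So for every object $C$, the tower $\Hom(C,rM_l)$ is pro-isomorphic to the constant tower $\Hom(C,T)$.
By the Milnor sequence $T\to rM'$ is an isomorphism.

Thus $M'\in\cE$, and the cone of $M'\to M_m$ has reduction $Q_m[-b]$.
Call this cone $N^b[-b]$.
The sheaf $Q_m$ is a quotient of $\cH^b(rM)$.
The complex $rM'$ lies in degrees $[b',b-1]$, and $\cH^k(rM')\subseteq\cH^k(rM)$ for all $k$.
The induction hypothesis for $M'$ finishes the proof.
\end{proof}

\section{Quasimorphisms for symplectic varieties}\label{sec:symplectic}

\paragraph{Outline of section}
We keep the notation of \S\ref{sss:bimodules} and assume that the $X_i$ are symplectic.
Hodge theory restricts the supports of flat objects.
This forces $\cC_{12}$ to be a shift of $\cC_{11}$, and the amount of the shift is the index of $F\coloneqq F_{12}$.

\subsection{Supports of flat objects}

\subsubsection{Setup}
A kernel $P$ over $\bK$ is defined over a finitely generated $\bC$-subalgebra $R\subset\bK$.
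Its specializations $P_s$ at the closed points $s$ of $\operatorname{Spec}R$ all have the same Mukai vector in rational cohomology, which we denote by $v(P)$.
If $P$ is a sheaf, so is a general $P_s$.
The dimensions of the components of the support, and of their projections to the two factors, are then the same for $P$ and $P_s$.
So statements about them can be checked over $\bC$.

For $M\in\cE$, let $\psi_M$ be the endomorphism of $H^\bullet(X_1,\bQ)$ given by the correspondence $v(r_{11}M)$.

\begin{lemma}\label{lem:hodge}
The map $\psi_M$ preserves cohomological degree and commutes with multiplication by every class in $H^2(X_1,\bC)$.
\end{lemma}

\begin{proof}
Let $P=r_{11}M$.
Enlarge $R$ so that $\alpha$ and the equality in (B4) are defined over it.
The specializations $\alpha_s$ span $\HH^2(X_1)$, since the coordinates of $\alpha$ are algebraically independent.

Let $S$ be the Serre kernel and $P_s^R$ the right adjoint kernel.
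The action of $P_s$ on Hochschild homology \cite{CW} sends $\nu\colon S^{-1}\to\cO_\Delta[k]$ to the composition
\[
S^{-1}\to P_s\circ S^{-1}\circ P_s^R\xrightarrow{\ \nu\ }P_s\circ P_s^R[k]\to\cO_\Delta[k].
\]
Moving $\alpha_s$ across $P_s$ by (B4) shows that this action commutes with that of $\alpha_s$.
The Todd-corrected Hochschild--Kostant--Rosenberg isomorphisms identify the action of $P_s$ with $\psi_M$ \cite[Theorem~1.2]{MS}.
They identify the action of $\HH^2(X_1)$ with contraction by
\[
H^2(\cO_{X_1})\oplus H^1(T_{X_1})\oplus H^0(\Lambda^2T_{X_1}),
\]
see \cite{CRV}.
Therefore $\psi_M$ commutes with all these contractions.

Let $L_\beta$ denote multiplication by $\beta$, and let $\sigma$ be a symplectic form.
The first summand shows that $\psi_M$ commutes with $L_\beta$ for $\beta\in H^{0,2}$.
As $\psi_M$ is real, the same holds for $\beta\in H^{2,0}$.
For $\xi\in H^1(T_{X_1})$, the commutator of $L_\sigma$ with contraction by $\xi$ is $\pm L_{\xi\lrcorner\sigma}$, and the classes $\xi\lrcorner\sigma$ fill $H^{1,1}$.
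This proves the second claim.
The commutator of $L_\sigma$ with contraction by $\sigma^{-1}$ acts on $H^{p,q}$ as $p-d/2$, up to normalization.
So $\psi_M$ preserves $p$, and by complex conjugation it preserves $q$.
\end{proof}

It follows that $\psi_M$ acts on the subalgebra generated by $H^2$ as a scalar $\lambda(M)\in\bQ$.
This subalgebra contains $\pt$.
The number $\lambda(M)$ depends only on the class of $rM$ in the Grothendieck group, and $\lambda(N\circ M)=\lambda(N)\lambda(M)$.

\begin{proposition}\label{prop:flat}\leavevmode
\begin{enumerate}
\item If $N\neq0$ is $(1,j)$-flat, then $\lambda(N)\neq0$ and the support of $Q=r_{1j}N$ dominates $X_1$.
\item If $M\neq0$ is $(1,1)$-flat, then the support of $P=r_{11}M$ has dimension $d$. Each of its components that dominates the first factor also dominates the second.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\Phi_Q^H=F_{1j}^H\psi_N$.
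For ample classes $h$ on $X_1$ and $h'$ on $X_j$, this gives
\[
\int_{X_1\times X_j}v(Q)\,e^{m(h+h')}=\lambda(N)\int_{X_j}F_{1j}^H(e^{mh})\,e^{mh'}.
\]
The left side is a nonzero polynomial in $m$, because its leading coefficient is a positive multiple of the degree of the support cycle of $Q$.
Thus $\lambda(N)\neq0$.
Then $v(\Phi_Q(\cO_x))=\lambda(N)F_{1j}^H\pt\neq0$, so $\Phi_Q(\cO_x)\neq0$ for every $x$.

(ii) Since $\psi_M$ preserves degree, $v(P)$ lies in $H^{2d}(X_1\times X_1)$.
The lowest term of the Mukai vector of a sheaf is the nonzero class of its top-dimensional support cycle.
So $\dim\Supp P=d$ and $v(P)=\sum m_l[W_l]$, where the $W_l$ are the components of dimension $d$ and $m_l>0$.
Let $\Omega=\sigma^{d/2}$ and $\Theta=p_1^*\Omega-p_2^*\Omega$.
Since $\psi_M$ commutes with $L_\Omega$, we have $\Theta\cdot v(P)=0$, and hence
\[
\sum_lm_l\int_{W_l}\Theta\wedge\overline\Theta=0.
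\]
Each integrand is nonnegative, as $d$ is even.
So $p_1^*\Omega=p_2^*\Omega$ on the smooth locus of each $W_l$.
The form $\Omega$ vanishes nowhere, so $p_1$ is generically finite on $W_l$ if and only if $p_2$ is.
\end{proof}

\begin{corollary}\label{cor:stalk}
If $M\in\cE$ and $H^k_{1j}(M)\neq0$, then $\cH^k(\Phi_{r_{1j}M}(\cO_x))\neq0$ for general $x\in X_1(\bK)$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:langton} and~\ref{prop:flat}(i), the support of $\cH^k(r_{1j}M)$ dominates $X_1$.
Now restrict to a dense open subset of $X_1$ over which all cohomology sheaves of $r_{1j}M$ are flat.
\end{proof}

\subsection{The index}

\begin{theorem}[Generic kernels are shifted sheaves]\label{thm:pure}
There is a unique integer $c(F)$ such that $\cC_{11}=\cC_{12}[c(F)]$.
In particular $\one\in\cC_{12}[c(F)]$.
This integer depends only on $F$, and it is invariant under $\Aut(\bC)$.
\end{theorem}

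\begin{proof}
We first show that if $N\in\cC_{12}$ and $M\in\cC_{11}$ are nonzero, then $N\circ M$ is a nonzero object of $\cC_{12}$.
Take flat representatives, and put $Q=r_{12}N$ and $P=r_{11}M$.
Let $U\subseteq X_1$ be a dense open subset over which $Q$ is flat.
By Proposition~\ref{prop:flat}(ii), for general $x$ the complex $\Phi_P(\cO_x)$ is a sheaf of finite length supported in $U$.
Hence $\Phi_Q\Phi_P(\cO_x)$ is a sheaf.
Corollary~\ref{cor:stalk} now gives $N\circ M\in\cC_{12}$.
By Proposition~\ref{prop:langton}, $\lambda$ vanishes on objects that are zero in $\cT$.
Since $\lambda(N)\lambda(M)\neq0$, we get $N\circ M\neq0$.

For $M\neq0$ in $\cT$, let $w_{1j}(M)\geq0$ be the difference between the extreme degrees $k$ with $H^k_{1j}(M)\neq0$.
Take arbitrary nonzero $N,M\in\cT$.
By the first step, the top $(1,2)$-cohomology object of $N\circ M$ is the convolution of the top $(1,2)$-cohomology object of $N$ with the top $(1,1)$-cohomology object of $M$.
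The same holds for the bottom ones.
Therefore
\[
w_{12}(N\circ M)=w_{12}(N)+w_{11}(M).
\]
The object $\one$ is $(1,1)$-flat, so $\cT\neq0$ and $\cC_{12}\neq0$.
Taking $N=\one$ and $0\neq M\in\cC_{12}$, we find that $w_{12}(\one)=0$.
So $\one\in\cC_{12}[c]$ for a unique $c$.
The first step gives $\cC_{11}=\one\circ\cC_{11}\subseteq\cC_{12}[c]$, and nested hearts of bounded $t$-structures coincide.

Any two generic deformations are related by an isomorphism of models, a gauge equivalence and an element of $\Aut(\bK/\bC)$, by Lemma~\ref{lem:unique}.
The first two are isomorphisms of dg cocategories, and they transport bimodules without changing their kernels.
The third acts on kernels by Galois conjugation, which is $t$-exact.
All three respect cotensor products, hence $\one$, and they preserve flatness.
So $c$ depends only on $F$.
The definition of $c$ is purely algebraic, so it is also invariant under $\Aut(\bC)$.
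\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:index}}
Part (i) is Corollary~\ref{cor:stalk} for $M=\one$.
For the other parts let $F'=F_{23}$ and
\[
\delta=\delta(F',F)\coloneqq c(F')+c(F)-c(F'F).
\]
Let $N\neq0$ be any $(1,2)$-flat object and $Q=r_{12}N$.
For general $x$ the complex $Q_x\coloneqq\Phi_Q(\cO_x)$ is a sheaf, and we claim that
\begin{equation}\label{eq:delta}
\delta\leq\dim\Supp Q_x\leq\dim\Supp Q-d.
\end{equation}
Our deformation is also a generic deformation of $X_2$.
So Theorem~\ref{thm:pure} provides a $(2,3)$-flat $N'$ isomorphic in $\cT$ to $\one[-c(F')]$.
Put $Q'=r_{23}N'$.
We have
\[
\cC_{12}=\cC_{11}[-c(F)]=\cC_{13}[c(F'F)-c(F)].
\]
Hence $N'\circ N\cong N[-c(F')]$ is a nonzero object of $\cC_{13}[-\delta]$.
By Corollary~\ref{cor:stalk}, $\cH^\delta(\Phi_{Q'}(Q_x))\neq0$.
But $\Phi_{Q'}(Q_x)$ is the direct image on $X_3$ of a complex in nonpositive degrees supported on $\Supp Q_x\times X_3$.
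This proves the first inequality in \eqref{eq:delta}.
The second holds because $x$ is general.

\emph{The upper bound and part (iii).}
Let $N$ represent $H_{12}^{-c(F)}(\one)$ as in Proposition~\ref{prop:langton}.
Then $\Supp Q\subseteq\Supp K_F$, so $\delta\leq n(F)$.
Moreover $v(Q_x)=(-1)^{c(F)}F^H\pt$.
If this is $\pm\pt$, then the sheaf $Q_x$ has finite support and the sign is positive.
So $\delta\leq0$ in that case, and (iii) will follow from the lower bound.

\emph{The lower bound.}
Put $e=c(F)+c(F^{-1})$.
Choose a $(2,1)$-flat $N''$ isomorphic in $\cT$ to $\one[-c(F^{-1})]$, with reduction $Q''$.
By (B3),
\[
0\neq(N'')^*\cong\one^*[c(F^{-1})]\in\cC_{11}[d+c(F^{-1})]=\cC_{12}[d+e].
\]
By Proposition~\ref{prop:langton}, there is a nonzero $(1,2)$-flat object whose reduction is a subquotient of
\[
\cH^{-d-e}\big((Q'')^\vee[2d]\big)=\mathcal Ext^{d-e}(Q'',\cO).
\]
The support of this sheaf has codimension at least $d-e$, hence dimension at most $d+e$.
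So \eqref{eq:delta} gives $\delta(F',F)\leq e$.
The same inequality for the pair $(F'F,F^{-1})$ reads $\delta(F'F,F^{-1})\leq e$.
By the definition of $\delta$,
\[
\delta(F',F)+\delta(F'F,F^{-1})=e.
\]
Therefore $\delta(F',F)\geq0$.\qed

\begin{corollary}\label{cor:symplectic}\leavevmode
\begin{enumerate}
\item If $X$ is symplectic, then $\Aut\cD(X)$ has an adapted quasimorphism of defect at most $n(X)$.
\item If $Y=A\times Z$ with $A$ abelian and $Z$ symplectic, then $\SAut(Y)$ has an adapted quasimorphism of defect at most $\dim Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Theorem~\ref{thm:index}(ii), the function $c-n(X)/2$ has defect at most $n(X)/2$.
Homogenization at most doubles the defect \cite[Lemma~2.58]{Cal}.
So $\phi(F)\coloneqq\lim c(F^n)/n$ has defect at most $n(X)$.
Theorem~\ref{thm:index}(i) gives $-\sup K_F\leq c(F)\leq-\inf K_F$, so $\phi$ is adapted by Lemma~\ref{lem:tau}.

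(ii) Let $E$ be a point if $\dim A$ is even, and an elliptic curve defined over $\bQ$ otherwise.
Then $Y\times E$ is symplectic.
For $F=\Phi\rho_*$ put $c(F)\coloneqq c(\Phi\boxtimes\id_E)$.
We have $\Phi'\rho'_*\Phi\rho_*=\Phi'\Phi^{\rho'}(\rho'\rho)_*$, and $n(\Phi\boxtimes\id_E)\leq\dim Y$.
By the invariance of the index under $\Aut(\bC)$, it follows that
\[
0\leq c(F')+c(F)-c(F'F)\leq\dim Y\quad\text{on }\SAut(Y).
\]
The kernel $K_F\boxtimes\cO_\Delta$ lives in the same degrees as $K_F$, so we conclude as in (i).
\end{proof}

\section{Quasimorphisms for general varieties}\label{sec:general}

\paragraph{Outline of section}
We construct the fibration of Theorem~\ref{thm:fibration} from the supports of kernels.
A tower of cyclic covers then leads from its geometric generic fiber to a product $A\times Z$, where Corollary~\ref{cor:symplectic} applies.
The last subsection proves the remaining claims of the introduction.

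\subsection{The invariant fibration}\label{ss:fibration}

\subsubsection{Setup}
Let $X$ be any variety.
We treat closed subsets $W\subseteq X\times X$ as relations, with fibers $W(x)$, transpose $W^t$ and compositions $W'W$.
Let $\cS$ be the set of all $W_F\coloneqq\Supp K_F$ for $F\in\Aut\cD(X)$.
Recall that $W_{F^{-1}}=W_F^t$, and that $W_F(x)=\Supp F(\cO_x)$ is nonempty and connected \cite[Lemmas~3.29, 3.32, 6.11]{Huy}.

\begin{lemma}\label{lem:compose}
The set $\cS$ is closed under composition.
\end{lemma}

\begin{proof}
The complex $C=p_{12}^*K_F\otimes p_{23}^*K_{F'}$ on $X^3$ has support $p_{12}^{-1}W_F\cap p_{23}^{-1}W_{F'}$.
Let $L$ be an ample line bundle.
The kernel of $F'(L^m\otimes F(-))$ is $p_{13*}(C\otimes p_2^*L^m)$.
For $m\gg0$, each $\cH^k(C)\otimes p_2^*L^m$ is globally generated relative to $p_{13}$ and has no higher direct images.
So this kernel has support $p_{13}(\Supp C)=W_{F'}W_F$.
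\end{proof}

We use the quotient theorem of Campana \cite{Cam}, see also \cite[IV.4.16]{Kol}.
Given a proper family of connected closed subsets covering $X$, call two points equivalent if a chain of members of the family joins them.
The theorem provides a dense open $X^\circ\subseteq X$ and a proper morphism $X^\circ\to B$ whose very general fibers are equivalence classes.

\begin{lemma}\label{lem:quotient}
Let $W\in\cS$ be symmetric and contain the diagonal.
There are a dense open $X^\circ\subseteq X$, a smooth proper $\pi\colon X^\circ\to B$ with connected fibers, and $k\geq1$, such that $W^k(x)=\pi^{-1}\pi(x)$ for all $x\in X^\circ$.
\end{lemma}

\begin{proof}
Apply the quotient theorem to the family of the sets $W(x)$.
Shrink $B$ so that $B$ and $\pi$ are smooth and the fibers are connected.
The irreducible set $R=X^\circ\times_BX^\circ$ is covered by the closed sets $W^k$ and countably many proper closed subsets.
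So $R\subseteq W^k$ for some $k$.
The constructible set $(W\cap(X^\circ\times X))\setminus R$ lies over no very general point of $B$.
After shrinking $B$ it is therefore empty.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:fibration}}
Choose $W$ in Lemma~\ref{lem:quotient} so that the fibers $X_b$ of $\pi$ have the largest possible dimension, and replace $W$ by $W^k$.

\emph{The fibers.}
By Lemma~\ref{lem:compose}, $W=W_{F_0}$ for some $F_0$.
So $\dim X_b\leq n(X)$.
For any $F$, the relation $W_FW_F^t\in\cS$ is symmetric, contains the diagonal, and has all fibers of dimension at least $n(F)$.
Hence $\dim X_b=n(X)$.

For $x\in X_b$, the complex $F_0(\cO_x)$ has support $X_b$.
It is invariant under $-\otimes\omega_X$, since $F_0$ commutes with the Serre functor.
One of its cohomology sheaves restricts to a sheaf of positive rank on $X_b$ with the same invariance.
Taking determinants shows that $\omega_{X_b}\cong\omega_X|_{X_b}$ is torsion.

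\emph{Invariance.}
Fix $F$ and put $W'=WW_FWW_F^tW\in\cS$.
This relation is symmetric and contains $W$.
Its general equivalence class is irreducible by Lemma~\ref{lem:quotient}, contains a fiber of $\pi$, and has no larger dimension.
So over a dense open $B'\subseteq B$, the fibers of $\pi$ are $W'$-classes.

For every $x\in X$, the set $W_F(W(x))$ lies in one $W'$-class.
It is therefore either disjoint from $X'=\pi^{-1}(B')$ or contained in one fiber over $B'$.
It follows that
\[
\{x: W_F(x)\cap X'\neq\emptyset\}=\{x: W_F(x)\subseteq X'\}.
\]
The left side is nonempty and the right side is open.
So for general $b$ we have $W_F(X_b)\subseteq X_{g(b)}$ for a point $g(b)\in B'$.
The graph of $g$ is constructible, so $g$ is a rational map.
It is dominant, because $B'$ may be replaced by any smaller dense open set.
The map obtained in the same way from $F^{-1}$ is inverse to $g$.

Choose dense affine open sets $B_1,B_2\subseteq B$ on which these two maps are defined and mutually inverse, and put $U_i=\pi^{-1}(B_i)$.
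Then
\[
W_F\cap(U_1\times X)=W_F\cap(X\times U_2),
\]
and this remains true when $B_1$ and $B_2=g(B_1)$ are shrunk.
Hence $F$ and $F^{-1}$ preserve the subcategory of complexes whose support misses the generic fiber $X_\eta$.
The Verdier quotient by this subcategory is $\cD(X_\eta)$, so $F$ induces an autoequivalence $F_\eta$ of it.

\emph{Semilinearity.}
By the last display, $K=K_F|_{U_1\times U_2}$ is invertible under convolution, with inverse the restriction of $K_{F^{-1}}$.
So both multiplication maps
\[
\cO(B_1)=H^0(U_1,\cO)\to\End(K)\leftarrow H^0(U_2,\cO)=\cO(B_2)
\]
are isomorphisms.
They define an automorphism $\rho$ of $\bC(B)$.
Morphisms in $\cD(X_\eta)$ are obtained from morphisms on $U_1$ by tensoring with $\bC(B)$ over $\cO(B_1)$.
Thus $F_\eta$ is $\rho$-semilinear.\qed

\subsection{Varieties with torsion canonical bundle}

\begin{lemma}\label{lem:cover}
Let $Y$ have torsion canonical bundle.
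Let $q\colon Y'\to Y$ be the connected cyclic \'etale cover defined by $L$, where $L$ is $\omega_Y$ or a torsion element of $\Pic^0(Y)$.
If $\SAut(Y')$ has an adapted quasimorphism of defect at most $D$, then so does $\SAut(Y)$.
\end{lemma}

\begin{proof}
Let $H\subseteq\SAut(Y)$ be the centralizer of $-\otimes L$.
If $L=\omega_Y$, it is the whole group.
In the other case we use Rouquier's theorem \cite[Th\'eor\`eme~4.18]{Rou}: conjugation by a derived equivalence identifies the groups $\Aut^0\times\Pic^0$ of the two varieties.
So $\Aut^0(Y)\times\Pic^0(Y)$ is normal in $\SAut(Y)$.
It is an abelian variety, as $Y$ is not uniruled, and so it has finitely many elements of each finite order.
Hence $H$ has finite index.

Let $\Phi\rho_*\in H$.
Then $\Phi$ intertwines $-\otimes\rho_*L$ with $-\otimes L$.
Such an equivalence lifts to an equivalence of the associated cyclic covers that commutes with pullback.
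This is \cite[Theorem~4.5]{BM} for the canonical bundle and \cite[\S2]{LP} for $\Pic^0$.
Now apply Lemmas~\ref{lem:descent} and~\ref{lem:transfer}.
\end{proof}

\begin{lemma}\label{lem:tower}
If $\omega_Y$ is torsion, there is a finite tower $A\times Z\to\dots\to Y$ of covers as in Lemma~\ref{lem:cover}, with $A$ abelian and $Z$ Calabi--Yau.
Either factor may be a point.
\end{lemma}

\begin{proof}
Suppose that we have reached $A_i\times Z_i$, starting from $Z_0=Y$ and $A_0$ a point.
Pass to the canonical cover $A_i\times Z_i'$.
If $H^1(Z_i',\cO)=0$ we are done.
Otherwise we use that the Albanese map of $Z_i'$ is a fiber bundle with connected fibers, which becomes a product $A'\times Z_{i+1}\to A'$ after base change by an isogeny \cite[Theorem~8.3]{Kaw}.
An isogeny is a composition of cyclic covers defined by torsion elements of $\Pic^0$.
So we reach $A_i\times A'\times Z_{i+1}$, where $\dim Z_{i+1}<\dim Z_i$.
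\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sss:proofmain}
The symplectic case is Corollary~\ref{cor:symplectic}(i).
In the other case, take $\pi$ from Theorem~\ref{thm:fibration} and fix an isomorphism of fields $\overline{\bC(B)}\cong\bC$.
The geometric generic fiber $Y$ of $\pi$ is then a variety of dimension $n(X)$.
As a scheme it is isomorphic to every very general fiber of $\pi$, so $\omega_Y$ is torsion.
Let $A\times Z\to Y$ be given by Lemma~\ref{lem:tower}.

Every very general fiber of $\pi$ has a finite \'etale cover that is a conjugate of $A\times Z$.
So a very general point of $X$ lies in the image of an unramified morphism from a conjugate of $Z$.
Its normal bundle is an extension of trivial bundles, hence trivial because $H^1(Z,\cO)=0$.
By hypothesis $Z$ must be symplectic.
By Corollary~\ref{cor:symplectic}(ii) and Lemma~\ref{lem:cover}, $\SAut(Y)$ has an adapted quasimorphism of defect at most $n(X)$.

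Let $F\in\Aut\cD(X)$, and let $F_\eta$ and $\rho$ be as in \S\ref{ss:fibration}.
By Orlov's theorem over $\bC(B)$, the functor $F_\eta$ is the composition of $\rho_*$ with a Fourier--Mukai equivalence.
Extend $\rho$ to the algebraic closure and extend scalars in the kernel.
This lifts $F$ to $\SAut(Y)$ along the flat quasi-affine morphism $Y\to X$.
Lemma~\ref{lem:descent} now produces $\phi$.\qed

\subsection{Examples and consequences}

\subsubsection{Optimality}\label{sss:optimal}
Let $E$ be an elliptic curve.
By \cite[\S4.1]{FF}, on $\Aut\cD(E)$ the numbers $\tau^+$ and $\tau^-$ both equal the translation number $\tau$ of the action on phases.
Let $F_1$ be the tensor product with a line bundle of degree $3$, and $F_2$ its conjugate by the Fourier transform.
Then $\tau(F_1)=\tau(F_2)=0$, while $F_1F_2$ acts on rank and degree by
\[
\begin{pmatrix}1&0\\3&1\end{pmatrix}\begin{pmatrix}1&-3\\0&1\end{pmatrix}=\begin{pmatrix}1&-3\\3&-8\end{pmatrix}.
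\]
The eigenvalues are negative, so $\tau(F_1F_2)$ is an odd integer.
By Lemma~\ref{lem:tau}, $\tau^\pm(F^{\boxtimes d})=d\,\tau(F)$ for every $F\in\Aut\cD(E)$.
Hence on $\Aut\cD(E^d)$, any function between $\tau^-$ and $\tau^+$ has defect at least $d$.

\subsubsection{Proof of Corollary~\ref{cor:examples}}\label{sss:classes}
In the first case $X$ is symplectic.
In the others, suppose that $X$ is swept out by non-symplectic Calabi--Yau manifolds $Z$, so that $\dim Z\geq3$.

If $\dim X\leq3$, then $Z\to X$ is a finite \'etale cover of threefolds.
So $\omega_X$ is torsion, $H^1(X,\cO)=0$ and $\chi(\cO_X)=0$.
It follows that $H^3(X,\cO)\neq0$, so $\omega_X$ is trivial and $X$ is a Calabi--Yau threefold.

For the last two cases, note that $H^1(Z,\cO)=0$ and that $\omega_X$ pulls back to $\cO_Z$.
So the Albanese map, and the maps defined by $|\pm mK_X|$, contract the image of any $Z$ through a very general point.
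Their general fibers therefore have dimension at least three.\qed

\subsubsection{Proof of the inequality \eqref{eq:MW}}\label{sss:MW}
Rewrite $[k]=\prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1}$ as
\[
[k]\,B_gA_gB_g^{-1}=\Big(\prod_{i<g}A_i\cdot B_iA_i^{-1}B_i^{-1}\Big)\cdot A_g.
\]
A homogeneous quasimorphism is a class function and is additive on commuting elements.
So $\phi$ of the left side is $k+\phi(A_g)$.
The right side is a product of $2g-1$ elements whose values under $\phi$ add up to $\phi(A_g)$.
Hence $|k|\leq(2g-2)\,n(X)$.\qed

\subsubsection{The average shifting number}\label{sss:average}
One cannot take $\phi=\tau$ in Theorem~\ref{thm:main}.
Let $C_1,C_2$ be disjoint smooth rational curves on a K3 surface, and let $T_1,T_2$ be the commuting spherical twists in $\cO_{C_1},\cO_{C_2}$.
By \cite[\S3.2]{FF}, $\tau^+(T_i)=0$ and $\tau^-(T_i)=-1$.
The kernel of $(T_1T_2)^n$ agrees with that of $T_i^n$ near $C_i\times C_i$, and with $\cO_\Delta$ elsewhere.
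By Lemma~\ref{lem:tau},
\[
\tau(T_1^nT_2^n)=\tau(T_1^n)=\tau(T_2^n)=-n/2\quad\text{for all }n\geq1.
\]
So $\tau$ has infinite defect.

\end{document}
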